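\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cs}{\mathcal C_\kappa(\delta)}
\newcommand{\Ds}{\mathcal D_\kappa(\delta)}
\newcommand{\SEQ}{\operatorname{SEQ}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tl}{\trianglelefteq}
\newcommand{\zero}{\mathbf 0}

\begin{document}

\title[Universal LCS spaces under GCH]
{A short construction of universal LCS spaces under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable regular cardinal with
$\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, and let
$\delta<\kappa^{++}$. Mart\'{\i}nez and Soukup found a
$\kappa$-complete $\kappa^+$-c.c.\ poset of size $\kappa^+$ which adds
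a locally compact scattered space whose open subspaces realize every
cardinal sequence of length $\delta$, with first and least term
$\kappa$, that cardinal arithmetic allows. We give a short
self-contained proof of their theorem. The points of the space are
placed on a tree, the conditions are small semilattices, and two
conditions are amalgamated by a single formula.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{LCS space} we mean a locally compact scattered Hausdorff
space. We write $X^{(\alpha)}$ for the $\alpha$th Cantor--Bendixson
derivative of $X$, and $I_\alpha(X)=X^{(\alpha)}\setminus
X^{(\alpha+1)}$ for its $\alpha$th level. The \emph{cardinal sequence}
$\SEQ(X)$ lists the sizes of the infinite levels of $X$ in order.

Throughout, $\kappa$ is an uncountable regular cardinal and
$0<\delta<\kappa^{++}$. Let $\Cs$ consist of those cardinal sequences
$s$ of LCS spaces which have length $\delta$ and satisfy
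$s(0)=\kappa\le s(\alpha)$ for all $\alpha<\delta$. Let $\Ds$ consist
of the functions $s:\delta\to\{\kappa,\kappa^+\}$ such that
$s(0)=\kappa$ and $s^{-1}\{\kappa\}$ is closed in $\delta$ under
successors and under suprema of increasing sequences of length
$<\kappa$. An LCS space $X$ is \emph{$\Cs$-universal} if
$\SEQ(X)\in\Cs$ and every member of $\Cs$ is the cardinal sequence of
an open subspace of $X$.

Juh\'asz, Soukup and Weiss \cite{JSW} reduced the description of all
cardinal sequences to that of classes of this kind, and under GCH they
described the sequences of length $<\omega_2$. For greater lengths,
Mart\'{\i}nez \cite{M} forced an LCS space of height $\delta$ whose
levels all have size $\kappa$. Mart\'{\i}nez and Soukup then refined
his construction to obtain the following result
\cite[Theorem 1.3]{MS}, which we reprove here.

\begin{theorem}\label{tm:main}
Suppose that $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$. For
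every $\delta<\kappa^{++}$ there is a $\kappa$-complete
$\kappa^+$-c.c.\ poset $P$ of size $\kappa^+$ which forces that
$\Cs=\Ds$ and that a $\Cs$-universal LCS space exists.
\end{theorem}

The difficulty lies in the chain condition. The proof in \cite{MS}
uses a tree of ordinal intervals, several kinds of orbits, and an
axiom requiring conditions to contain points at certain endpoints of
intervals. The indices of a $\Delta$-system are sorted into five
types, and the amalgamation is checked through a long series of cases.
The later paper \cite{MS2}, where $2^\kappa$ is large, uses the same
apparatus.

We keep three ideas from earlier work. Forcing with small partial
orders equipped with infima goes back to Baumgartner and Shelah
\cite{BS}. Confining the infimum of two incomparable points to a small
``orbit'', and inserting new points below two isomorphic conditions in
order to amalgamate them, come from \cite{M} and \cite{MS}. We make
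three changes.
\begin{itemize}
\item The space is built over an abstract tree. Thus thin levels, and
wide levels of cofinality $\kappa$ or $\kappa^+$, need no separate
treatment.
\item Orbits are the running minima of an arbitrary enumeration of the
tree. No tree of intervals is needed.
\item The amalgamation is not the least possible one. Two points which
are separated by a node of an elementary submodel are ordered as their
originals are, whichever copies they belong to. This makes the axiom
on endpoints unnecessary, and with it the case analysis.
\end{itemize}

For a subset $S$ of a tree $T$, let $S_\alpha$ be the set of nodes in
$S$ which have height $\alpha$ in $T$.

\begin{definition}
A tree $T$ is \emph{tame} if every chain in $T$ of size $<\kappa$,
including the empty one, has at most $\kappa$ minimal strict upper
bounds. A \emph{$T$-topology} is an LCS topology on $T\times\kappa$
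such that, for every downward closed $S\subset T$, the set
$S\times\kappa$ is open and $I_\alpha(S\times\kappa)=S_\alpha\times
\kappa$ for all $\alpha$.
\end{definition}

Theorem \ref{tm:main} will be derived from the next theorem, proved in
Section \ref{sc:proof}, and two elementary propositions.

\begin{theorem}\label{tm:tree}
If $\kappa^{<\kappa}=\kappa$ and $T$ is a tame tree of size
$\kappa^+$, then some $\kappa$-complete $\kappa^+$-c.c.\ poset of size
$\kappa^+$ adds a $T$-topology.
\end{theorem}

We apply it to the following tree $T^\delta$. Its \emph{trunk} is the
ordinal $\max(\delta,\kappa^+)$ with the usual order. Its other nodes
are the triples $\langle\zeta,\eta,\alpha\rangle$ with
$\zeta\le\alpha<\delta$, $\cf\zeta\ge\kappa$ and $\eta<\kappa^+$. The
predecessors of $\langle\zeta,\eta,\alpha\rangle$ are the ordinals
below $\zeta$ and the triples $\langle\zeta,\eta,\beta\rangle$ with
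$\zeta\le\beta<\alpha$. So $\kappa^+$ side branches leave the trunk at
each $\zeta<\delta$ of cofinality $\ge\kappa$, the node
$\langle\zeta,\eta,\alpha\rangle$ has height $\alpha$, and
$|T^\delta|=\kappa^+$.

\begin{proposition}\label{pr:comb}
The tree $T^\delta$ is tame. If a $T^\delta$-topology exists, then
there is an LCS space $X$ with $\SEQ(X)\in\Cs$ such that every
$s\in\Ds$ is the cardinal sequence of an open subspace of $X$.
\end{proposition}

\begin{proof}
Let $t$ be a minimal strict upper bound of a chain $C$ of size
$<\kappa$. Then $C$ is cofinal among the predecessors of $t$. Hence
$C$ determines the height of $t$, and $t$ is not of the form
$\langle\zeta,\eta,\zeta\rangle$. It follows that $t$ lies on a given
side branch iff $C$ meets that branch. So $t$ is unique, and
$T^\delta$ is tame.

Let $W$ be the set of nodes of height $<\delta$, and let
$X=W\times\kappa$. Clearly $\SEQ(X)\in\Cs$. Given $s\in\Ds$, consider
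the downward closed set
\[
S=\delta\cup\{\langle\zeta,\eta,\alpha\rangle\in T^\delta:
s(\beta)=\kappa^+\text{ whenever }\zeta\le\beta\le\alpha\}\subset W.
\]
If $s(\alpha)=\kappa$, then $S_\alpha=\{\alpha\}$. If
$s(\alpha)=\kappa^+$, let $\zeta\le\alpha$ be least such that $s$ is
constant on $[\zeta,\alpha]$. Then $\zeta>0$, $s(\zeta)=\kappa^+$, and
$s^{-1}\{\kappa\}\cap\zeta$ is cofinal in $\zeta$. Since $s\in\Ds$,
this gives $\cf\zeta\ge\kappa$, and so $|S_\alpha|=\kappa^+$. Thus
$\SEQ(S\times\kappa)=s$.
\end{proof}

A $T^\delta$-topology also gives the $\mathcal L^\delta_\kappa$-good
space of \cite[Theorem 1.6]{MS}: take $Y=\delta\times\kappa$, and let
$Y_\zeta$ be the set of points over the side branches that start at
$\zeta$.

The second proposition is known under GCH \cite{JSW}. We include a
proof from the present hypotheses.

\begin{proposition}\label{pr:upper}
If $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\kappa^+$, then
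$\Cs\subset\Ds$.
\end{proposition}

\begin{proof}
Let $s=\SEQ(X)\in\Cs$. As LCS spaces are zero-dimensional, each $x\in
I_\alpha(X)$ has a compact open neighbourhood $V_x$ with $V_x\cap
X^{(\alpha)}=\{x\}$. The set $V_x\cap I_0(X)$ determines its closure
$V_x$, and hence $x$. So $|X|\le2^\kappa$, and $s$ takes only the
values $\kappa$ and $\kappa^+$.

Suppose that $\alpha<\delta$, that $\mu<\kappa$ is an infinite
cardinal, and that $s(\beta_i)=\kappa$ for $i<\mu$, where either the
$\beta_i$ increase strictly to $\alpha$, or $\mu=\omega$ and
$\beta_i+1=\alpha$ for all $i$. We must show that $s(\alpha)=\kappa$.
For $x\in I_\alpha(X)$ the sets $V_x\cap I_{\beta_i}(X)$ are infinite,
so we can choose distinct points $x_i\in V_x\cap I_{\beta_i}(X)$.
Every cluster point of the sequence $\langle x_i:i<\mu\rangle$ lies in
\[
V_x\cap\bigcap_{i<\mu}X^{(\beta_i+1)}=V_x\cap X^{(\alpha)}=\{x\}.
\]
By compactness the sequence converges to $x$, and so determines $x$.
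Therefore $s(\alpha)\le\kappa^\mu=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $P$ be given by Theorem \ref{tm:tree} for $T^\delta$. It preserves
cardinals and cofinalities, so $T^\delta$ is computed in the same way
in $V$ and in $V^P$. It preserves $\kappa^{<\kappa}=\kappa$ because it
is $\kappa$-complete. It preserves $2^\kappa=\kappa^+$ because there
are only $(\kappa^+)^\kappa=\kappa^+$ nice names for subsets of
$\kappa$. Now apply Propositions \ref{pr:comb} and \ref{pr:upper} in
$V^P$.
\end{proof}

\section{Proof of Theorem \ref{tm:tree}}\label{sc:proof}

Assume that $\kappa^{<\kappa}=\kappa$ and that $T$ is a tame tree of
size $\kappa^+$. Let $T^*$ be $T$ with a new least node $\bot$;
heights are still computed in $T$. Fix any bijection
$e:T^*\to\kappa^+$ with $e(\bot)=0$. For $u\le t$ in $T^*$ let
$[u,t]=\{v:u\le v\le t\}$, and define
\[
u\tl t\quad\text{iff}\quad u\le t\text{ and }e(u)\le e(v)
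\text{ for all }v\in[u,t].
\]
Then $\bot\tl t$ for every $t$, and
\begin{equation}\label{eq:shrink}
\text{if $u\tl t$ and $v\in[u,t]$, then $u\tl v$.}
\end{equation}

Let $X=T\times\kappa$ and $X^*=X\cup\{\zero\}$, where $\zero$ is a new
point. Define $\pi:X^*\to T^*$ by $\pi(\langle t,i\rangle)=t$ and
$\pi(\zero)=\bot$.

The poset $P$ consists of the pairs $\langle A,\preceq\rangle$ such
that:
\begin{enumerate}[(P1)]
\item $A\subset X^*$, $|A|<\kappa$, and $\langle A,\preceq\rangle$ is
a meet-semilattice with least element $\zero$;
\item if $x\prec y$, then $\pi(x)<\pi(y)$;
\item if $x$ and $y$ are $\preceq$-incomparable, then $\pi(x\wedge
y)\tl\pi(x)$ and $\pi(x\wedge y)\tl\pi(y)$.
\end{enumerate}
We put $q\le p$ iff $p$ is a subsemilattice of $q$. Since
$(\kappa^+)^{<\kappa}=\kappa^+$, we have $|P|=\kappa^+$. By (P2), the
order of a condition is well-founded.

We need three lemmas.

\begin{lemma}\label{lm:closed}
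$P$ is $\kappa$-complete.
\end{lemma}

\begin{lemma}\label{lm:cc}
$P$ has the $\kappa^+$-chain condition.
\end{lemma}

\begin{lemma}\label{lm:dense}
Let $p=\langle A,\preceq\rangle\in P$.
\begin{enumerate}[(a)]
\item Every $x\in X$ belongs to some extension of $p$.
\item If $y\in A$, $t\in T$ and $t<\pi(y)$, then some extension of $p$
contains a new point $x$ with $\pi(x)=t$ such that, for $z\in A$,
$x\prec z$ iff $y\preceq z$.
\end{enumerate}
\end{lemma}

Lemma \ref{lm:closed} holds because the union of a decreasing sequence
of fewer than $\kappa$ conditions is a condition.

\begin{proof}[Proof of Lemma \ref{lm:dense}]
In (a) we may assume that $x\notin A$, and we let $F=\emptyset$. In
(b) pick $x\in(\{t\}\times\kappa)\setminus A$ and let $F=\{z\in
A:y\preceq z\}$. Add $x$ to $A$, with only $\zero$ below it and
exactly the elements of $F$ above it. As $F$ is closed upwards and
under meets, this is a partial order in which the old meets are
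unchanged. For $z\in A$ the meet $x\wedge z$ is $x$ if $z\in F$, and
$\zero$ otherwise. So (P1)--(P3) hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tree} from the lemmas]
We pass from a semilattice to a space in the standard way; see
\cite{BS} or \cite[Section 2]{MS2}. By Lemma \ref{lm:dense}(a), the
union of a generic filter is a meet-semilattice $\langle
X^*,\preceq\rangle$ satisfying (P2). Let $U(y)=\{x\in X:x\preceq y\}$,
and give $X$ the topology generated by these sets and their
complements. It is Hausdorff because $\preceq$ is antisymmetric. Since
$U(y)\cap U(z)=U(y\wedge z)$, the sets
\begin{equation}\label{eq:nbhd}
U(y)\setminus\bigl(U(z_1)\cup\dots\cup U(z_n)\bigr),\qquad
n<\omega,\quad z_1,\dots,z_n\prec y,
\end{equation}
form a neighbourhood base at $y\in X$. Thus any open set containing
$y$ covers $U(y)$ except for a subset of finitely many $U(z)$ with
$z\prec y$. By induction on $\prec$, every $U(y)$ is compact. By Lemma
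\ref{lm:dense}(b) and genericity, the set \eqref{eq:nbhd} meets
$\{t\}\times\kappa$ for every $t\in T$ below $\pi(y)$.

Let $S\subset T$ be downward closed. By (P2), $Z=S\times\kappa$ is
open. In the subspace $\bigcup_{\beta\ge\alpha}S_\beta\times\kappa$, a
point $y\in S_\alpha\times\kappa$ is isolated by $U(y)$. Any other
point is not isolated, since all its neighbourhoods meet
$S_\alpha\times\kappa$. By induction on $\alpha$, this subspace is
$Z^{(\alpha)}$ and $I_\alpha(Z)=S_\alpha\times\kappa$. In particular
$X$ is scattered, and we have a $T$-topology.
\end{proof}

It remains to verify the chain condition.

\begin{proof}[Proof of Lemma \ref{lm:cc}]
Let $D\subset P$ have size $\kappa^+$. For a large regular $\chi$,
take an elementary submodel $M$ of $H(\chi)$ of size $\kappa$ which is
closed under sequences of length $<\kappa$, includes $\kappa+1$, and
contains $\langle T^*,\le\rangle$, $e$, $\pi$, $P$ and $D$. This is
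possible as $\kappa^{<\kappa}=\kappa$. Every element of $M$ of size
$\le\kappa$ is a subset of $M$. Hence a point $x\in X^*$ is in $M$ iff
$\pi(x)$ is, and $M\cap\kappa^+$ is an ordinal. In particular,
\begin{equation}\label{eq:M}
e(u)<e(v)\quad\text{whenever }u\in T^*\cap M\text{ and }v\in
T^*\setminus M.
\end{equation}

\begin{claim}\label{cl:room}
Let $t\in T\setminus M$, and let $C\subset M$ be a set of fewer than
$\kappa$ predecessors of $t$. Then there is $u\in T\cap M$ such that
$u\tl t$ and $u$ is strictly above every element of $C$.
\end{claim}

\begin{proof}
We may assume that $\bot\notin C$. Let $v\le t$ be the least node of
$T$ which is strictly above every element of $C$. The set of minimal
strict upper bounds of $C$ in $T$ belongs to $M$, because $C$ does,
and it has size $\le\kappa$ by tameness. So $v\in M$. Let $u$ be the
node of $[v,t]$ at which $e$ is least. Then $u\tl t$, and $u\in M$ by
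\eqref{eq:M}.
\end{proof}

Fix $q=\langle A,\preceq\rangle\in D\setminus M$. We shall find $p\in
D\cap M$ compatible with $q$, so that $D$ is not an antichain. Put
$R=A\cap M$ and $B=A\setminus M$. For $z\preceq x$ in $A$ write
\[
z\sim x\quad\text{iff}\quad[\pi(z),\pi(x)]\cap M=\emptyset.
\]
Note that $z\sim x$ implies $z,x\in B$, that $x\sim x$ for $x\in B$,
and that
\begin{equation}\label{eq:sim}
\text{for $z\preceq y\preceq x$ we have $z\sim x$ iff $z\sim y$ and
$y\sim x$.}
\end{equation}

By recursion on $\prec$ we choose nodes $u_x\in M$, for $x\in A$, such
that:
\begin{enumerate}[(A)]
\item $u_x\tl\pi(x)$, and $u_x=\pi(x)$ if $x\in R$;
\item if $z\prec x$, then $u_z<u_x$;
\item if $z\prec x$ and $z\not\sim x$, then $\pi(z)<u_x$.
\end{enumerate}
For $x\in R$ the choice $u_x=\pi(x)$ works, since
$u_z\le\pi(z)<\pi(x)$ for $z\prec x$. For $x\in B$ apply Claim
\ref{cl:room} with $t=\pi(x)$. Let $C$ consist of the nodes $u_z$ for
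$z\prec x$, together with one node of $[\pi(z),\pi(x)]\cap M$ for each
$z\prec x$ with $z\not\sim x$.

Next we reflect $q$ into $M$. There are $p\in D\cap M$ and an
isomorphism $h$ from $q$ onto $p$ such that:
\begin{enumerate}[(A)]
\addtocounter{enumi}{3}
\item $h$ is the identity on $R$;
\item for all $x,z\in A$, each of the relations $u_z<\pi(x)$,
$\pi(x)<u_z$ and $u_z\tl\pi(x)$ holds iff it holds with $h(x)$ in
place of $x$.
\end{enumerate}
Indeed, enumerate $A$ as $\{x_i:i<\sigma\}$ with $\sigma<\kappa$. We
are asking for a member of $D$ with an enumeration whose properties
are specified by $\langle u_{x_i}:i<\sigma\rangle$, by $\langle
x_i:x_i\in R\rangle$, and by four subsets of $\sigma\times\sigma$, one
for $\preceq$ and three for (E). These parameters lie in $M$, and $q$
is a witness. So there is a witness in $M$. As $h[A]\subset M$, we
have $A\cap h[A]=R$.

The common extension of $q$ and $p$ will consist of three copies of
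$A$, glued along $R$. For $x\in A$ put $x^1=x$ and $x^2=h(x)$. For
$x\in R$ put $x^0=x$. For $x\in B$ choose pairwise distinct points
$x^0\in(\{u_x\}\times\kappa)\setminus(A\cup h[A])$. Thus
$\pi(x^0)=u_x$ for all $x\in A$, and the only coincidences among the
points $x^c$ are $x^0=x^1=x^2$ for $x\in R$. From (A)--(E) we get, for
all $c,d<3$,
\begin{gather}
u_x\le\pi(x^d),\text{ and the inequality is strict if $x\in B$ and
$d\ne0$;}\label{eq:low}\\
\text{if $z\prec x$ and $z\not\sim x$, then $\pi(z^c)<u_x$.}
\label{eq:high}
\end{gather}

Let $r=\langle\{x^c:x\in A,\ c<3\},\preceq_r\rangle$, where
\[
z^c\preceq_r x^d\quad\text{iff}\quad z\preceq x\ \text{ and }\
\bigl(z\not\sim x\ \text{ or }\ c\in\{0,d\}\bigr).
\]
If $z$ or $x$ is in $R$, the right-hand side just says that $z\preceq
x$. So $\preceq_r$ is well defined. Also, each map $x\mapsto x^c$
preserves and reflects the order.

\begin{claim}\label{cl:order}
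$\preceq_r$ is a partial order with least element $\zero$, and it
satisfies {\rm(P2)}.
\end{claim}

\begin{proof}
The relation is reflexive, and $\zero\in R$ is below every point.
Suppose that $z^c\preceq_r y^j\preceq_r x^d$. Then $z\preceq x$. If
$z\sim x$, then \eqref{eq:sim} gives $c\in\{0,j\}$ and $j\in\{0,d\}$,
so $c\in\{0,d\}$. This proves transitivity.

Antisymmetry will follow from (P2). Let $z^c\preceq_r x^d$ be distinct
points. If $z=x$, then $x\in B$ and $c=0\ne d$, and we use
\eqref{eq:low}. If $z\prec x$ and $c=d\ne0$, we use (P2) in $q$ or in
$p$. Otherwise $z\prec x$, and either $c=0$ or $z\not\sim x$. Then
$\pi(z^c)<u_x\le\pi(x^d)$ by (B) or \eqref{eq:high}, and by
\eqref{eq:low}.
\end{proof}

\begin{claim}\label{cl:meet}
Let $x^c$ and $y^d$ be $\preceq_r$-incomparable, and let $w=x\wedge y$
in $q$. Put $k=c$ if $c=d$, and $k=0$ otherwise. Then $w^k$ is the
meet of $x^c$ and $y^d$ in $r$, and {\rm(P3)} holds for this pair.
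\end{claim}

\begin{proof}
We first show that one of the following holds:
\begin{enumerate}[(i)]
\item $w\in R$, and $x,y$ are incomparable in $q$;
\item $w\sim x$ and $w\sim y$.
\end{enumerate}
If $x\preceq y$, then $x\sim y$, as otherwise $x^c\preceq_r y^d$. So
(ii) holds with $w=x$. The case $y\preceq x$ is symmetric. If $x,y$
are incomparable and $w\notin R$, then $\pi(w)\notin M$, and
$\pi(w)\tl\pi(x),\pi(y)$ by (P3). Now \eqref{eq:M} gives (ii).

Observe that $\{0,c\}\cap\{0,d\}=\{0,k\}$. In particular $w^k\preceq_r
x^c,y^d$. Suppose that $z^j\preceq_r x^c,y^d$. Then $z\preceq w$. If
$z\sim w$, then $w\notin R$, so (ii) holds, and $z\sim x$ and $z\sim
y$ by \eqref{eq:sim}; hence $j\in\{0,k\}$. Thus $z^j\preceq_r w^k$,
and $w^k$ is the meet.

If $k\ne0$, then $x^c$, $y^d$ and their meet all lie in $q$ or all lie
in $p$, and (P3) is inherited. So let $k=0$, in which case
$\pi(w^k)=u_w$. We claim that $u_w\tl\pi(x)$. In case (i) this is (P3)
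in $q$, because $u_w=\pi(w)$. In case (ii) it follows from
\eqref{eq:M}, because $u_w\tl\pi(w)$, $u_w\in M$, and
$[\pi(w),\pi(x)]$ misses $M$. So $u_w\tl\pi(x^1)$, and
$u_w\tl\pi(x^2)$ by (E). Finally $u_w\le u_x\le\pi(x)$, so
$u_w\tl\pi(x^0)$ by \eqref{eq:shrink}. The same argument applies
to~$y$.
\end{proof}

By Claims \ref{cl:order} and \ref{cl:meet}, $r$ is a condition. The
cases $c=d=1$ and $c=d=2$ of Claim \ref{cl:meet} show that $q$ and $p$
are subsemilattices of $r$. So $q$ and $p$ are compatible, which
proves Lemma \ref{lm:cc}.
\end{proof}

\end{document}
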